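\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\re}{Re}

\title{\textbf{Identification and Uniform Inference in Error-in-Variables Models: Random Coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Higher-order moment corrections for measurement error assume that all units share one slope, and they are in general inconsistent otherwise. We determine when measurement error can be told apart from heterogeneity in the coefficients, with no instruments, no repeated measurements and all distributions unknown. For a latent regressor with infinite support, the average slope is identified for all coefficient and error distributions if and only if the regressor is not normal, gamma, hyperbolic secant, Poisson or negative binomial. Outside these families, and if the average slope is non-zero, standard regularity conditions identify the entire coefficient distribution. This covers linear quantile regression with a mismeasured regressor. We give a closed-form $\sqrt n$-consistent estimator and a confidence set that is uniformly valid whether or not the model is identified. When slopes vary, the set shrinks at rate $n^{-1/2}$ uniformly through an average slope of zero.
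\end{abstract}

\section{Introduction}

Empirical work on investment often corrects for the measurement error in Tobin's $q$ through higher-order moments \citep{EW00,EW02}. The approach goes back to \citet{Geary}. Its justification is the theorem of \citet{Reiersol}, by which the slope on a non-normal latent regressor is identified without outside information. \citet{BJ} observe that Geary's estimator breaks down when the slope is zero, and ask for inference that works at every value of the slope. All of these results require the equation error to be independent of the latent regressor. This fails as soon as firms differ in their response to $q$, and \citet{ACG} document that the estimators are sensitive to heteroskedasticity.

It is not evident that any method can work in that case. Measurement error is detected from the way the distribution of the outcome changes with the observed regressor, and random coefficients produce changes of the same kind. Both appear as a departure from a regression line with an independent error.

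We show that the two can be separated, apart from an explicit list of cases. Let the intercept and the slope have an arbitrary joint distribution with finite variances. The average slope is then identified unless the latent regressor belongs to one of the six families of \citet{Meixner}. Conversely, for every member of the five families with infinite support, we construct two models that generate the same data and have different average slopes. The Meixner class therefore takes over the role that the normal distribution has in Reiers\o l's theorem. Skewness is neither necessary nor sufficient: a Laplace regressor identifies the average slope, while a gamma regressor need not. The argument extends to the distribution of the coefficients and to quantile regression.

The proof is constructive. For two independent observations, the sum of their mismeasured regressors is a valid instrument in a linear equation with four unknowns, one of which is the average slope. This yields a least squares estimator and an identification-robust confidence set. The length of the set is controlled by the second moment of the slope. An average slope near zero is thus no obstacle to the parametric rate when slopes are heterogeneous.

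Three lines of earlier work are relevant. The first is identification without side information. \citet{BM} extends Reiers\o l's theorem to several regressors, and \citet{SH} to a nonparametric regression function. Both keep an additive and independent equation error. \citet{BDL} obtain identification from an additional, correctly measured covariate, and \citet{NBP} from symmetry of the errors. \citet{NY} let independent components of a regressor carry different slopes, which are common to all units.

The second line concerns random coefficients and quantile regression. For a correctly measured regressor, identification is studied by \citet{BeranMillar} and \citet{GG}. With a mismeasured regressor, quantile methods use instruments \citep{Sch08}, a model for the measurement process \citep{WC}, or repeated measurements \citep{FGS}. \citet{HLLP} need no side information, but their error is in the outcome. \citet{Callaway} allow errors in an outcome and a treatment by modelling the quantiles of both in terms of correctly measured covariates. We know of no earlier result that identifies a random coefficient or quantile regression from one outcome and one mismeasured regressor with an unrestricted error distribution.

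Third, we draw on characterization theory. \citet{LL} obtain the Meixner class from a regression of a quadratic statistic on a sum, and \citet{Morris} from quadratic variance functions. We use this classification as a known result. Our contributions are the reduction of the identification problem to it, the converse, and the resulting inference.

Section~\ref{sec:model} introduces the model and the procedures, and Section~\ref{sec:theory} states the results. Section~\ref{sec:ex} contains examples and Section~\ref{sec:concl} discusses what remains open. All proofs are in Appendix~\ref{app}.

\section{Model, Estimators and Inference}\label{sec:model}

\subsection{An Error-in-Variables Model with Random Coefficients}

We observe $n$ independent copies $(x_i,y_i)$ of
\begin{equation}\label{eq:model}
y=A+B\xi,\qquad x=\xi+u .
\end{equation}
The intercept $A$ includes the equation error, and may depend on the slope $B$ in any way.

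\begin{assumption}\label{ass:1}
$(A,B)$, $\xi$ and $u$ are mutually independent and have finite second moments. Moreover, $\E[u]=0$ and $\sigma_\xi^2=\var(\xi)>0$.
\end{assumption}

A \emph{structure} is a distribution of $(A,B,\xi,u)$ that satisfies Assumption~\ref{ass:1}. Two structures are \emph{equivalent} if they imply the same distribution of $(x,y)$. A feature of a structure is \emph{identified} if every equivalent structure shares it. The competing structures need satisfy nothing beyond Assumption~\ref{ass:1}. We write
\[
\beta_0=\E[B],\qquad \tau=\E[B^2].
\]

Suppose for the moment that $x$ and $y$ have mean zero. Then
\begin{equation}\label{eq:cond}
\E[y\mid\xi,u]=\beta_0\xi,\qquad \E[y^2\mid\xi,u]=q_0+q_1\xi+\tau\xi^2,
\end{equation}
with $q_0=\E[A^2]$ and $q_1=2\E[AB]$. If third moments exist and $\beta_0\E[\xi^3]\ne0$, Geary's estimator converges to
\begin{equation}\label{eq:geary}
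\frac{\E[xy^2]}{\E[x^2y]}=\beta_0+\frac{\var(B)}{\beta_0}+\frac{q_1\sigma_\xi^2}{\beta_0\E[\xi^3]} .
\end{equation}
The block estimators of \citet{BJ} have the same limit.

\subsection{The Pairwise Approach}

For two observations and $\theta=(b,r,c,d)'\in\R^4$, define
\begin{equation}\label{eq:g}
g(\theta)=y_1y_2+\frac b2(y_1-y_2)(x_1-x_2)-\frac r2(y_1^2+y_2^2)-\frac c2(y_1+y_2)-d .
\end{equation}
There is a vector $\theta_0$ with first coordinate $\beta_0$ such that
\begin{equation}\label{eq:iv}
\E[g(\theta_0)\mid x_1+x_2]=0 .
\end{equation}
The reason is that exchanging $u_1$ and $u_2$ leaves $x_1+x_2$ unchanged. Given this sum, $(\xi_1-\xi_2)(u_1-u_2)$ therefore has mean zero. At $b=\beta_0$, the first two terms of \eqref{eq:g} then have the same conditional mean as
\[
\beta_0^2\xi_1\xi_2+\tfrac12\beta_0^2(\xi_1-\xi_2)^2=\tfrac12\beta_0^2(\xi_1^2+\xi_2^2),
\]
and by \eqref{eq:cond} the last three terms can be chosen to cancel this. Geary's moment condition is the special case with $r=1$, $c=0$ and the single instrument $x_1+x_2$.

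We use the instruments $e^{\ii s(x_1+x_2)}$, $s\in\R$. The data need not be centered. Let
\[
v=(1,x,y,xy,y^2)',\qquad T(s)=\E[ve^{\ii sx}]=(T_1,T_x,T_y,T_{xy},T_{yy})'(s).
\]
Then $\E[g(\theta)e^{\ii s(x_1+x_2)}]$ is the value at $s$ of
\begin{equation}\label{eq:Q}
Q(T;\theta)=T_y^2-\theta'Z(T),\qquad
Z(T)=(T_xT_y-T_{xy}T_1,\ T_{yy}T_1,\ T_yT_1,\ T_1^2)' .
\end{equation}
Let $w$ be the equal mixture of a point mass at zero and the standard normal distribution, and let $\|\cdot\|_p$ be the norm of $L^p(w)$. A prime denotes transposition and a bar complex conjugation.

The \textbf{pairwise estimator} is computed in three steps.
\begin{enumerate}
\item[\textsc{Step} 1.] Compute $\hat T(s)=n^{-1}\sum_{i=1}^n v_ie^{\ii sx_i}$ and $\hat Z=Z(\hat T)$.
\item[\textsc{Step} 2.] Minimize $\|Q(\hat T;\theta)\|_2$ over $\R^4$, which gives
\[
\hat\theta=\Big(\re\int\overline{\hat Z}\hat Z'\,dw\Big)^{-1}\re\int\overline{\hat Z}\,\hat T_y^2\,dw .
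\]
\item[\textsc{Step} 3.] Report the first coordinate $\hat\beta$ of $\hat\theta$.
\end{enumerate}

\subsection{Inference}\label{sec:inf}

The instruments can be weak or irrelevant. We therefore project a confidence ball for $T$, following the general method in \citet{Dufour}. We also use the relation $\cov(x,y)=\beta_0\sigma_\xi^2$, which is informative when $\beta_0$ is small.

Let $\hat\Omega=n^{-1}\sum_i v_iv_i'$, and let $k_\alpha$ be the $1-\alpha$ quantile of the $\chi^2_1$ distribution. The ball $\mathcal T_n$ consists of all measurable $S:\R\to\mathbb C^5$ with
\[
n\int\overline{(S-\hat T)}'\hat\Omega^{-1}(S-\hat T)\,dw\le5k_\alpha .
\]
Let $\underline\sigma^2\ge0$ be a known lower bound on $\sigma^2_\xi$, where $\underline\sigma^2=0$ is allowed. The data supply a further lower bound, and we combine the two as
\[
\hat\sigma^2=\max\Big\{\underline\sigma^2,\ \frac{(\hat L-n^{-1/4})_+^2}{n^{-1}\sum_i y_i^4}\Big\},\qquad
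\hat L=\|\hat T_{yy}-\hat T_{yy}(0)\hat T_1\|_2 .
\]
Finally, define the parameter space
\[
\Theta=\{\theta:\ 0\le r\le1,\ (1-r)z^2-cz-d\ge0\text{ for all }z\in\R\}.
\]
The confidence set $\mathcal C_n$ collects the first coordinates $b$ of all $\theta\in\Theta$ for which some $S\in\mathcal T_n$ satisfies
\begin{equation}\label{eq:cs}
Q(S;\theta)\equiv0,\qquad |b|\,\hat\sigma^2\le|S_{xy}(0)S_1(0)-S_x(0)S_y(0)| .
\end{equation}
If $\hat\Omega$ is singular we set $\mathcal C_n=\R$. For given $\theta$, the closest $S$ solves a separate five-dimensional problem at each $s$.

\subsection{Extensions}

First, the moment condition uses only the independence of $\xi$ and $u$, together with \eqref{eq:cond} for some $\tau\ge\beta_0^2$. Theorems~\ref{thm:id}(a) and~\ref{thm:est} below therefore hold, with the same proofs, for any outcome with a linear conditional mean and a convex conditional variance of degree at most two. Some restriction on the variance is needed. If $u$ is an independent copy of $\xi-\E[\xi]$, then $\E[y\mid x]$ is linear with slope $\beta_0/2$. A linear mean without measurement error then fits the data, whatever the distribution of $\xi$.

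Second, let $z$ be a vector of correctly measured controls. Suppose that Assumption~\ref{ass:1} holds given $z$, and that $\E[B\mid z]=\beta_0$. Theorem~\ref{thm:id}(a) can then be applied given $z$. It identifies $\beta_0$ whenever the conditional distribution of $\xi$ is outside the Meixner class with positive probability. The effect of the controls follows from $\E[A\mid z]=\E[y-\beta_0x\mid z]$.

Third, consider a panel $y_{it}=\alpha_i+\lambda_t+B_i\xi_{it}+\varepsilon_{it}$, $x_{it}=\xi_{it}+u_{it}$. If the vectors $(B_i,\varepsilon_{i\cdot})$, $\xi_{i\cdot}$ and $u_{i\cdot}$ are independent, the difference between two periods has the form \eqref{eq:model}. The fixed effects and the serial dependence are unrestricted. It does not matter if differencing removes the skewness of the regressor.

\section{Theoretical Results}\label{sec:theory}

A distribution is in the \emph{Meixner class} if, after an affine transformation, it is normal, gamma, hyperbolic secant, Poisson, negative binomial or binomial. Here the hyperbolic secant family is the generalized one, with characteristic functions
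\begin{equation}\label{eq:ghs}
\Big(\frac{\cos\vartheta}{\cosh(s-\ii\vartheta)}\Big)^a,\qquad a>0,\quad|\vartheta|<\pi/2 .
\end{equation}
The following theorem is the central result.

\begin{theorem}\label{thm:id}
Suppose Assumption~\ref{ass:1} holds.
\begin{enumerate}
\item[(a)] If $\xi$ is not in the Meixner class, then $\beta_0$ is identified.
\item[(b)] For every Meixner distribution of $\xi$ with infinite support, there are distributions of $(A,B)$ and $u$ for which $\beta_0$ is not identified. In the three continuous families, $(A,B)$ may be any pair with $\beta_0\neq0$.
\item[(c)] If $\xi$ has infinite support and an equivalent structure has an average slope of smaller absolute value, then $u$ is distributed as a sum of two independent variables, one of which is non-degenerate and in the Meixner class.
\end{enumerate}
\end{theorem}

Parts (a) and (b) give a necessary and sufficient condition on any regressor with infinite support. Part (c) is the counterpart of Reiers\o l's condition that an error have a normal component. We next turn to the remaining features of the model.

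\begin{theorem}\label{thm:dist}
Suppose Assumption~\ref{ass:1} holds, $\beta_0\ne0$, and $\xi$ is not in the Meixner class. Suppose also that either $\E[e^{\ii sx}]\ne0$ for all real $s$, or $\E[e^{t|\xi|}]<\infty$ for some $t>0$.
\begin{enumerate}
\item[(a)] The distribution of $u$ and the joint distribution of $(\xi,y)$ are identified.
\item[(b)] The distribution of $(A,B)$ is identified if $\xi$ has support $\R$. It is also identified if $\xi$ has infinite support and $\E[e^{t(|A|+|B|)}]<\infty$ for some $t>0$.
\end{enumerate}
\end{theorem}

The conditions in (b) are of the kind already imposed when $\xi$ is observed \citep{BeranMillar,GG}.

\begin{corollary}\label{cor:qr}
Consider the structures with $y=\pi_0(U)+\pi_1(U)\xi+e$, where $U$ is uniform on $(0,1)$, $\E[e]=0$, and $U,e,\xi,u$ are independent. In each of the following models, $\pi_0$ and $\pi_1$ are identified almost everywhere.
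\begin{enumerate}
\item[(a)] Linear quantile regression, where $e=0$ and $\pi_0(\cdot)+\pi_1(\cdot)z$ is non-decreasing for each $z$ in the support of $\xi$, under the conditions of Theorem~\ref{thm:dist}(a).
\item[(b)] The model with errors in both variables, where $\pi_1$ is strictly increasing, under the conditions of Theorem~\ref{thm:dist}(b).
\end{enumerate}
\end{corollary}

For the estimator, write $Q(T;\theta)=T'H(\theta)T$ with $H(\theta)$ real and symmetric. Put $Z=Z(T)$ and $J=\re\int\overline ZZ'\,dw$.

\begin{theorem}\label{thm:est}
Suppose Assumption~\ref{ass:1} holds, $\E|v|^2<\infty$, $\beta_0\ne0$, and $\xi$ is not in the Meixner class. Then $J$ is non-singular and
\[
\sqrt n(\hat\theta-\theta_0)\longrightarrow_d N(0,\E[\eta_i\eta_i']),\qquad
\eta_i=2J^{-1}\re\int\overline{Z(s)}\;T(s)'H(\theta_0)v_i\,e^{\ii sx_i}\,dw(s).
\]
The sample analogue of $\E[\eta_i\eta_i']$ is consistent.
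\end{theorem}

Uniform statements require uniform moment bounds. Fix $K<\infty$.

\begin{assumption}\label{ass:2}
$\E|v|^3\le K$, the eigenvalues of $\Omega=\E[vv']$ are at least $1/K$, and $\sigma_\xi^2\ge\underline\sigma^2$.
\end{assumption}

To measure the distance from the Meixner class, let $\xi^\circ=\xi-\E[\xi]$, $\phi_j(s)=\E[(\xi^\circ)^je^{\ii s\xi^\circ}]$ and $\psi(s)=\E[e^{\ii su}]$. Define
\begin{equation}\label{eq:gamma}
\gamma=\min_{a\in\R^4,\ \max_j|a_j|=1}\big\|\psi^2(a_1\phi_0\phi_2+a_2\phi_1^2+a_3\phi_0\phi_1+a_4\phi_0^2)\big\|_1 .
\end{equation}
By Lemma~\ref{lem:rank}, $\gamma>0$ whenever $\xi$ is outside the class.

\begin{theorem}\label{thm:cs}
Let $0<\alpha\le0.215$, and let $\mathcal P$ be the set of structures that satisfy Assumption~\ref{ass:2}.
\begin{enumerate}
\item[(a)] $\displaystyle\liminf_{n\to\infty}\ \inf_{\mathcal P}\ \Prob(\beta_0\in\mathcal C_n)\ge1-\alpha$.
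\item[(b)] Uniformly over the structures in $\mathcal P$ with $\gamma\ge1/K$ and $\max\{\tau,\underline\sigma^2\}\ge1/K$,
\begin{equation}\label{eq:rate}
\sup_{b\in\mathcal C_n}|b-\beta_0|=O_p\Big(n^{-1/2}+\min\big\{|\beta_0|,(n\tau)^{-1/2}\big\}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) involves no identification condition. It covers normal and gamma regressors, as well as slopes that drift to zero at any rate. In part (b), if $\tau$ is bounded away from zero, the rate is $n^{-1/2}$ uniformly in $\beta_0$, and one may take $\underline\sigma^2=0$. With $\underline\sigma^2>0$ the bound also covers vanishing slopes. At $B=0$ it gives $n^{-1/2}$. The estimator of \citet{BJ}, which uses no variance bound, converges more slowly than $n^{-1/4}$ at that point.

\section{Examples}\label{sec:ex}

\subsection{Identified Designs}

Lognormal, uniform and Laplace regressors are outside the Meixner class, as are Pareto and Student regressors with finite variance. For all of them $\beta_0$ is identified under any error distribution. Ignoring heterogeneity can nevertheless be costly. Take a skewed regressor, let $B$ have mean $0.025$ and standard deviation $0.05$, and let $q_1=0$. By \eqref{eq:geary}, the third-order moment estimator converges to $0.125$, five times the average slope.

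\subsection{Unidentified Designs}

Let $\xi$ and $u$ have the same distribution, ignoring the centering of $u$, and let $U$ be an independent uniform variable on $(0,1)$. In each row below, the two equations give the same distribution of $(x,y)$.
\begin{center}
\begin{tabular}{lll}
\hline
Distribution of $\xi$ and $u$ & Measurement error & No measurement error\\
\hline
Exponential & $y=\xi$ & $y=Ux$\\
Geometric on $\{0,1,\dots\}$ & $y=U+\xi$ & $y=U+Ux$\\
\eqref{eq:ghs} with $a=1$ & $y=\xi$ & $y=\varepsilon+Ux$\\
\hline
\end{tabular}
\end{center}
In the first two rows this holds because $\xi$ is uniform given $x$. In the third, $\varepsilon$ is an independent logistic variable with characteristic function $t/\sinh t$, see Lemma~\ref{lem:cont}. The average slope is $1$ in the middle column and $1/2$ in the last. The first two rows are pairs of linear quantile regressions, so that model also has exceptions other than the normal.

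\section{Concluding Remarks}\label{sec:concl}

A common slope is not needed to correct for measurement error without outside information. Allowing arbitrary random coefficients enlarges the set of exceptional regressors from the normal family to the Meixner class, and no further. Outside that class the average slope solves a linear instrumental variables problem.

Several questions are not settled here. Theorem~\ref{thm:id}(b) does not cover binomial regressors. When $\beta_0=0$ we identify the average slope, but not the distribution of the coefficients. The confidence set is conservative, and we have not studied its behaviour in simulations. Finally, we treat a single mismeasured regressor.

\begin{thebibliography}{99}
\small
\bibitem[Almeida et al.(2010)]{ACG} Almeida, H., Campello, M., and Galvao, A. (2010). Measurement errors in investment equations. \emph{Review of Financial Studies}, 23.
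\bibitem[Ben-Moshe(2021)]{BM} Ben-Moshe, D. (2021). Identification of linear regressions with errors in all variables. \emph{Econometric Theory}, 37.
\bibitem[Ben-Moshe et al.(2017)]{BDL} Ben-Moshe, D., D'Haultf\oe uille, X., and Lewbel, A. (2017). Identification of additive and polynomial models of mismeasured regressors without instruments. \emph{Journal of Econometrics}, 200.
\bibitem[Beran and Millar(1994)]{BeranMillar} Beran, R. and Millar, P. W. (1994). Minimum distance estimation in random coefficient regression models. \emph{Annals of Statistics}, 22.
\bibitem[Boot and Juodis(2023)]{BJ} Boot, T. and Juodis, A. (2023). Uniform inference in linear error-in-variables models: Divide-and-conquer. arXiv:2301.04439.
\bibitem[Callaway et al.(2021)]{Callaway} Callaway, B. et al. (2021). Distributional effects with two-sided measurement error: An application to intergenerational income mobility. arXiv:2107.09235.
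\bibitem[Dufour(1997)]{Dufour} Dufour, J.-M. (1997). Some impossibility theorems in econometrics with applications to structural and dynamic models. \emph{Econometrica}, 65.
\bibitem[Erickson and Whited(2000)]{EW00} Erickson, T. and Whited, T. (2000). Measurement error and the relationship between investment and $q$. \emph{Journal of Political Economy}, 108.
\bibitem[Erickson and Whited(2002)]{EW02} Erickson, T. and Whited, T. (2002). Two-step GMM estimation of the errors-in-variables model using high-order moments. \emph{Econometric Theory}, 18.
\bibitem[Firpo et al.(2017)]{FGS} Firpo, S., Galvao, A., and Song, S. (2017). Measurement errors in quantile regression models. \emph{Journal of Econometrics}, 198.
\bibitem[Gaillac and Gautier(2021)]{GG} Gaillac, C. and Gautier, E. (2021). Nonparametric classes for identification in random coefficients models when regressors have limited variation. arXiv:2105.11720.
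\bibitem[Geary(1941)]{Geary} Geary, R. C. (1941). Inherent relations between random variables. \emph{Proceedings of the Royal Irish Academy A}, 47.
\bibitem[Hausman et al.(2021)]{HLLP} Hausman, J., Liu, H., Luo, Y., and Palmer, C. (2021). Errors in the dependent variable of quantile regression models. \emph{Econometrica}, 89.
\bibitem[Kotlarski(1967)]{Kot} Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. \emph{Pacific Journal of Mathematics}, 20.
\bibitem[Laha and Lukacs(1960)]{LL} Laha, R. G. and Lukacs, E. (1960). On a problem connected with quadratic regression. \emph{Biometrika}, 47.
\bibitem[Lukacs(1970)]{Lukacs} Lukacs, E. (1970). \emph{Characteristic Functions}, 2nd edition. Griffin.
\bibitem[Meixner(1934)]{Meixner} Meixner, J. (1934). Orthogonale Polynomsysteme mit einer besonderen Gestalt der erzeugenden Funktion. \emph{Journal of the London Mathematical Society}, 9.
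\bibitem[Morris(1982)]{Morris} Morris, C. N. (1982). Natural exponential families with quadratic variance functions. \emph{Annals of Statistics}, 10.
\bibitem[Nath and Yuan(2026)]{NY} Nath, A. and Yuan, M. (2026). Linear regression beyond covariance: Latent slope spectra from higher-order cumulants. arXiv:2610.17772.
\bibitem[Nghiem et al.(2020)]{NBP} Nghiem, L., Byrd, M., and Potgieter, C. (2020). Estimation in linear errors-in-variables models with unknown error distribution. \emph{Biometrika}, 107.
\bibitem[Reiers\o l(1950)]{Reiersol} Reiers\o l, O. (1950). Identifiability of a linear relation between variables which are subject to error. \emph{Econometrica}, 18.
\bibitem[Schennach(2004)]{Sch04} Schennach, S. (2004). Estimation of nonlinear models with measurement error. \emph{Econometrica}, 72.
\bibitem[Schennach(2008)]{Sch08} Schennach, S. (2008). Quantile regression with mismeasured covariates. \emph{Econometric Theory}, 24.
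\bibitem[Schennach and Hu(2013)]{SH} Schennach, S. and Hu, Y. (2013). Nonparametric identification and semiparametric estimation of classical measurement error models without side information. \emph{Journal of the American Statistical Association}, 108.
\bibitem[Sz\'ekely and Bakirov(2003)]{SB} Sz\'ekely, G. and Bakirov, N. (2003). Extremal probabilities for Gaussian quadratic forms. \emph{Probability Theory and Related Fields}, 126.
\bibitem[Wei and Carroll(2009)]{WC} Wei, Y. and Carroll, R. (2009). Quantile regression with measurement error. \emph{Journal of the American Statistical Association}, 104.
\end{thebibliography}

\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{app}

We use three published results.
\begin{enumerate}
\item[(F1)] If a characteristic function agrees near zero with an analytic function, the distribution has a finite moment generating function near zero, and it is determined by its moments \citep[Chapter 7]{Lukacs}.
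\item[(F2)] Suppose a non-degenerate distribution has a cumulant generating function $\kappa$ that is finite near zero. If $\kappa''=V(\kappa')$ on the interior of its domain, for a polynomial $V$ of degree at most two, then the distribution is in the Meixner class \citep{Morris}.
\item[(F3)] If $X$ is a non-negative quadratic form in centered normal variables with $\E[X]=1$, then $\Prob(X\ge k_\alpha)\le\alpha$ for $0<\alpha\le0.215$ \citep{SB}.
\end{enumerate}

\subsection{The Case when $\xi$ is Outside the Meixner Class}

\subsubsection{The Moment Condition and its Rank}

Shifting $x$ does not change $g$. Replacing $y$ by $y-m$ gives the same $g$ if $(c,d)$ is replaced by
\[
\big(c-2(1-r)m,\ d+cm-(1-r)m^2\big).
\]
This map fixes $(b,r)$. It preserves $\Theta$, because $(1-r)z^2-cz-d$ is the value of $g$ at $y_1=y_2=z$. Shifted data again satisfy \eqref{eq:model}, with the same $B$ and $u$. Unless stated otherwise, we therefore take $\E[x]=\E[y]=0$, so that $\E[\xi]=\E[A]=0$.

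\begin{lemma}\label{lem:Q}
For every $\theta\in\R^4$,
\begin{equation}\label{eq:key}
Q(T;\theta)=\psi^2\big[(b\beta_0-r\tau)\phi_0\phi_2+\beta_0(\beta_0-b)\phi_1^2-(rq_1+c\beta_0)\phi_0\phi_1-(rq_0+d)\phi_0^2\big].
\end{equation}
There is $\theta_0\in\Theta$ with first coordinate $\beta_0$ such that $Q(T;\theta_0)\equiv0$.
\end{lemma}

\begin{proof}
Let $\psi_1(s)=\E[ue^{\ii su}]$. By \eqref{eq:cond} and the independence of $\xi$ and $u$,
\begin{gather*}
T_1=\psi\phi_0,\qquad T_x=\psi\phi_1+\psi_1\phi_0,\qquad T_y=\beta_0\psi\phi_1,\\
T_{xy}=\beta_0(\psi\phi_2+\psi_1\phi_1),\qquad T_{yy}=\psi(q_0\phi_0+q_1\phi_1+\tau\phi_2).
\end{gather*}
Hence $T_{xy}T_1-T_xT_y=\beta_0\psi^2(\phi_0\phi_2-\phi_1^2)$, and substitution in \eqref{eq:Q} gives \eqref{eq:key}.

If $\tau=0$, take $\theta_0=0$. Otherwise take
\[
b=\beta_0,\qquad r=\beta_0^2/\tau,\qquad c=-\beta_0q_1/\tau,\qquad d=-\beta_0^2q_0/\tau .
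\]
All four coefficients in \eqref{eq:key} vanish. Moreover $0\le r\le1$ and
\[
\tau\{(1-r)z^2-cz-d\}=\var(zB+\beta_0A)\ge0.\qedhere
\]
\end{proof}

Equation \eqref{eq:iv} follows by uniqueness of Fourier transforms.

\begin{lemma}\label{lem:rank}
If $\xi$ is not in the Meixner class, then $\gamma>0$.
\end{lemma}

\begin{proof}
Suppose $\gamma=0$, and let $a\ne0$ attain the minimum in \eqref{eq:gamma}. The function inside the norm is continuous, so it vanishes identically. Near zero we have $\psi\phi_0\ne0$. There, $\mu=\phi_1/\phi_0$ is continuously differentiable, with
\[
\mu'=\ii(\phi_2/\phi_0-\mu^2),\qquad\mu(0)=0,\qquad\mu'(0)=\ii\sigma_\xi^2\ne0 .
\]
Dividing by $\psi^2\phi_0^2$ gives
\[
a_1(\mu^2-\ii\mu')+a_2\mu^2+a_3\mu+a_4=0 .
\]
If $a_1=0$, then $\mu$ takes at most two values, contradicting $\mu'(0)\ne0$. So $\mu'=\ii V(\mu)$ for a real polynomial $V$ of degree at most two.

Let $m$ be the holomorphic solution of $m'=V(m)$, $m(0)=0$, near the origin. Uniqueness for ordinary differential equations gives $\mu(s)=m(\ii s)$. As $\phi_0'/\phi_0=\ii\mu$, we get $\phi_0(s)=\exp\int_0^{\ii s}m$ near zero. By (F1), $\xi$ has a cumulant generating function $\kappa$, and $\kappa'=m$ near zero. The identity $\kappa''=V(\kappa')$ extends to the interior of the domain by analyticity. By (F2), $\xi$ is in the Meixner class.
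\end{proof}

\subsubsection{Proof for Theorem 1 - Part (a)}

Mark an equivalent structure by tildes. It has the same function $T$. Lemma~\ref{lem:Q}, applied to that structure, gives a vector $\tilde\theta_0$ with first coordinate $\tilde\beta_0$ and $Q(T;\tilde\theta_0)\equiv0$. Now evaluate \eqref{eq:key} for the original structure at $\tilde\theta_0$. By Lemma~\ref{lem:rank} all four coefficients vanish, so $\beta_0(\beta_0-\tilde\beta_0)=0$. This proves the claim when $\beta_0\ne0$. When $\beta_0=0$, it follows from
\begin{equation}\label{eq:cov}
\beta_0\sigma_\xi^2=\cov(x,y)=\tilde\beta_0\tilde\sigma_\xi^2 .
\end{equation}
\hfill$\blacksquare$

\subsubsection{Proof for Theorem 2 and Corollary 1}

With $\beta_0$ known, we can use the device of \citet{Kot} and \citet{Sch04}. Wherever $T_1\ne0$,
\begin{equation}\label{eq:kot}
\beta_0\,\phi_0'/\phi_0=\ii T_y/T_1=\tilde\beta_0\,\tilde\phi_0'/\tilde\phi_0 .
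\end{equation}
Let $I$ be the largest open interval around zero on which $T_1\neq0$. Since $\tilde\beta_0=\beta_0\ne0$, we have $\tilde\phi_0=\phi_0$ and $\tilde\psi=\psi\ne0$ on $I$. Because $\E[e^{\ii sx+\ii ty}]=\psi(s)\E[e^{\ii s\xi+\ii ty}]$, the characteristic functions of $(\xi,y)$ and $(\tilde\xi,\tilde y)$ agree on $I\times\R$.

If $T_1$ has no zeros, then $I=\R$ and (a) follows. If instead $\xi$ has an exponential moment, then $\tilde\xi$ has the same distribution by (F1). For each $t$, both joint characteristic functions are then analytic in $s$ on a strip around the real line, so they agree everywhere. The real zeros of $\phi_0$ are isolated, so $\psi=\tilde\psi$ by continuity. This proves (a).

By (a), $A+Bz$ and $\tilde A+\tilde Bz$ have the same distribution for almost every value $z$ of $\xi$. By continuity this holds at every support point. If the support is $\R$, the characteristic functions of $(A,B)$ and $(\tilde A,\tilde B)$ agree on the dense set of points $(t,tz)$, and hence everywhere.

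In the other case of (b), two support points show that $(\tilde A,\tilde B)$ also has an exponential moment. For each $k$, the polynomials $\E[(A+Bz)^k]$ and $\E[(\tilde A+\tilde Bz)^k]$ agree at infinitely many $z$. All mixed moments therefore agree, and so do the distributions.

In Corollary~\ref{cor:qr}(a), $\pi_0(\cdot)+\pi_1(\cdot)z$ is almost everywhere the quantile function of $A+Bz$. Two support points $z$ determine both functions. In (b), $\pi_1$ is almost everywhere the quantile function of $B$, and $\pi_0(U)=\E[A\mid B]$. \hfill$\blacksquare$

\subsection{The Case when $\xi$ is in the Meixner Class}

We move an independent component $\zeta$ from the measurement error into the regressor. The work lies in showing that the outcome is still a random coefficient regression on $\xi+\zeta$. Variables are not centered in the next two lemmas or in the proof of part (b).

\subsubsection{Continuous Regressors}

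\begin{lemma}\label{lem:cont}
Let $\xi$ be standard normal, gamma, or distributed as in \eqref{eq:ghs}. There are a non-degenerate $\zeta$ independent of $\xi$, and a pair $(C,W)$ independent of $\tilde\xi=\xi+\zeta$, all with finite variances, such that
\[
(\tilde\xi,\xi)\overset d=(\tilde\xi,\ C+W\tilde\xi).
\]
\end{lemma}

\begin{proof}
The first two cases are classical. In the normal case take $\zeta\sim N(0,1)$, $W=1/2$ and $C\sim N(0,1/2)$. For a gamma variable with shape $a$, take $\zeta$ exponential with the same scale, $C=0$ and $W\sim\text{Beta}(a,1)$.

For \eqref{eq:ghs}, let $\zeta$ have parameters $(1,\vartheta)$, and again let $W\sim\text{Beta}(a,1)$. Put
\[
\rho(t)=\frac{\sinh t}{t}=\prod_{k\ge1}\Big(1+\frac{t^2}{k^2\pi^2}\Big),\qquad
h_\omega(t)=\Big(\frac{\rho(\omega t)}{\rho(t)}\Big)^a\frac1{\rho(\omega t)},\quad 0<\omega<1 .
\]
The Laplace characteristic function $(1+t^2/\lambda^2)^{-1}$ has L\'evy density $e^{-\lambda|z|}/|z|$. Hence $h_\omega$ is an infinitely divisible characteristic function, with L\'evy density
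\[
\frac1{|z|}\sum_{k\ge1}\Big\{a\big(e^{-k\pi|z|}-e^{-k\pi|z|/\omega}\big)+e^{-k\pi|z|/\omega}\Big\}\ge0 .
\]
Its mean is zero and its variance is at most $(a+1)/3$. Let $C$ have characteristic function $h_\omega$ given $W=\omega$.

Write $\varsigma=s-\ii\vartheta$. Since $\re\cosh(\varsigma+z)>0$ for real $z$, principal powers are well defined. For $t>0$,
\[
\frac{\partial}{\partial\omega}\,\frac{\sinh^a(\omega t)}{\cosh^a(\varsigma+\omega t)}
=\frac{at\sinh^{a-1}(\omega t)\cosh\varsigma}{\cosh^{a+1}(\varsigma+\omega t)} .
\]
Integrate over $(0,1)$ and divide by $\sinh^a(t)\cosh\varsigma$ to obtain
\[
\frac1{\cosh^a(\varsigma+t)\cosh\varsigma}=\int_0^1\frac{a\omega^{a-1}h_\omega(t)}{\cosh^{a+1}(\varsigma+\omega t)}\,d\omega .
\]
After multiplication by $\cos^{a+1}\vartheta$, the left side is the characteristic function of $(\tilde\xi,\xi)$ at $(s,t)$. The right side is that of $(\tilde\xi,C+W\tilde\xi)$. Conjugation and continuity cover $t\le0$.
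\end{proof}

\subsubsection{Lattice Regressors}

In the lattice case we first construct a signed coefficient density. A random scale factor then makes it positive.

\begin{lemma}\label{lem:thin}
There is a pair $(A,B)$, with finite variances and $\E[B]\ne0$, that has the following property. For each $p\in[0,1]$ there is a pair $(A_p,B_p)$ such that
\[
A+BN_{k,p}\overset d=A_p+B_pk\qquad\text{for all }k=0,1,2,\dots,
\]
where $N_{k,p}\sim\text{Bin}(k,p)$ is independent of $(A,B)$. The distribution of $(A_p,B_p)$ is measurable in $p$, and its second moments are bounded in $p$.
\end{lemma}

\begin{proof}
In this proof a hat denotes the characteristic function of a density. Let $f$ be a smooth density with compact support in $(-1,1)$, non-zero mean and $f(0)>0$. Let $f_0$ be a Schwartz density with $f_0(0)>0$ and $\hat f_0$ supported in $[-1,1]$. The normalized square of the Fourier transform of an even non-negative bump function on $[-1/2,1/2]$ is such a density.

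\emph{Interpolation in $k$.} For $|t|\le1/2$ and $|\omega|\le1$, define
\[
\ell_p(t,\omega)=\frac{\log(1-p+pe^{\ii t\omega})}{pt}.
\]
Since $\log(1+z)/z$ is analytic for $|z|<1$, this extends smoothly to $p=0$ and $t=0$, with $\ell_p(0,\omega)=\ii\omega$. We have
\[
|\partial_\omega\ell_p|=\frac1{|1-p+pe^{\ii t\omega}|}\ge1,\qquad
\re\ell_p=\frac{\log\{1-2p(1-p)(1-\cos t\omega)\}}{2pt}.
\]
As $0\le2p(1-p)(1-\cos t\omega)\le pt^2\le1/4$, the real part equals $-t$ times a number in $[0,1]$. Thus $|e^{s\ell_p}|\le e$ whenever $st\ge-1$.

Take a smooth real function $\chi$ that is zero on $(-\infty,-1]$ and one on $[0,\infty)$, and set
\[
G_p(t,s)=\chi(st)\int f(\omega)e^{s\ell_p(t,\omega)}\,d\omega .
\]
Then $G_p(0,s)=\hat f(s)$ and $G_p(-t,-s)=\overline{G_p(t,s)}$. For integers $k\ge0$,
\begin{equation}\label{eq:interp}
G_p(t,pkt)=\int f(\omega)(1-p+pe^{\ii t\omega})^k\,d\omega .
\end{equation}
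Each derivative of $G_p$ in $(t,s)$ is a finite sum of terms $s^j\chi^{(l)}(st)\int h(p,t,\omega)e^{s\ell_p}d\omega$, with $h$ smooth and compactly supported in $\omega$. Integrate by parts repeatedly, using $e^{s\ell_p}=(s\,\partial_\omega\ell_p)^{-1}\partial_\omega e^{s\ell_p}$. This shows that every derivative decays faster than any power of $|s|$, uniformly in $p$ and $t$.

\emph{A signed density.} For $0<\delta\le1/4$, let $\Phi_p(t,s)=\hat f_0(t)G_p(\delta t,s)$, taken to be zero for $|t|>1$. By the preceding bounds and the mean value theorem, every Schwartz seminorm of $\Phi_p(t,s)-\hat f_0(t)\hat f(s)$ is $O(\delta)$, uniformly in $p$. So $\Phi_p$ is the Fourier transform of a real function $m_p$ on $\R^2$, continuous in $p$, with integral one and
\begin{equation}\label{eq:close}
|m_p(z)-m_*(z)|\le C_1\delta(1+|z|)^{-8},\qquad m_*(z)=f_0(z_1)f(z_2).
\end{equation}

\emph{Positivity.} Let $R$ have density $3\lambda^{-4}$ on $[1,\infty)$. Multiplying a vector with density $m$ by an independent $R$ gives the density
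\[
\mathcal Mm(z)=\int_1^\infty3\lambda^{-6}m(z/\lambda)\,d\lambda .
\]
The function $m_*$ is non-negative, and bounded away from zero near the origin. Restricting the integral to $\lambda$ above a large multiple of $1+|z|$ gives $\mathcal Mm_*(z)\ge C_2(1+|z|)^{-5}$ with $C_2>0$. On the other hand,
\[
\int_1^\infty3\lambda^{-6}(1+|z|/\lambda)^{-8}d\lambda\le C_3(1+|z|)^{-5},
\]
as is seen for $|z|\geq 1$ by rescaling $\lambda$ by $|z|$. Fix $\delta\le1/4$ with $C_1C_3\delta<C_2$. By \eqref{eq:close}, $\mathcal Mm_p$ is then a probability density for every $p$. It is bounded by a constant multiple of $(1+|z|)^{-5}$, so its second moments are bounded in $p$. Its characteristic function is $\E[\Phi_p(Rt,Rs)]$.

\emph{The coefficients.} Draw $(A_*,B_*)$ from $m_*$, independently of $R$, and $(A_p^*,B_p^*)$ from $\mathcal Mm_p$. Put
\[
(A,B)=(RA_*/\delta,\ RB_*),\qquad(A_p,B_p)=(A_p^*/\delta,\ pB_p^*).
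\]
Since $\E[R^2]=3$, the pair $(A,B)$ has finite variances, and $\E[B]\ne0$. By \eqref{eq:interp},
\begin{align*}
\E\big[e^{\ii t(A+BN_{k,p})}\big]
&=\E\Big[\hat f_0(Rt/\delta)\int f(\omega)(1-p+pe^{\ii Rt\omega})^k\,d\omega\Big]\\
&=\E\big[\Phi_p(Rt/\delta,\,Rpkt)\big]=\E\big[e^{\ii t(A_p+B_pk)}\big].
\end{align*}
In the second equality, both integrands vanish when $|Rt|>\delta$.
\end{proof}

\subsubsection{Proof for Theorem 1 - Parts (b) and (c)}

An affine transformation of $\xi$ can be absorbed in $x$ and $(A,B)$, so it suffices to treat the standard forms. We claim that there are a non-degenerate $\zeta$ and coefficient pairs with $\E[B]\ne0$ such that
\begin{equation}\label{eq:transfer}
(\xi+\zeta,\ A+B\xi)\overset d=(\tilde\xi,\ \tilde A+\tilde B\tilde\xi).
\end{equation}
Here $(A,B),\xi,\zeta$ are independent, $(\tilde A,\tilde B)$ is independent of $\tilde\xi$, and all variances are finite.

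In the continuous families, take any $(A,B)$ with $\E[B]\ne0$. With an independent pair $(C,W)$ from Lemma~\ref{lem:cont}, set $(\tilde A,\tilde B)=(A+BC,BW)$.

In the lattice families, take $(A,B)$ from Lemma~\ref{lem:thin}. If $\xi$ is Poisson, let $\zeta$ be an independent copy. Given $\xi+\zeta=k$, $\xi$ is $\text{Bin}(k,1/2)$, so $(A_{1/2},B_{1/2})$ satisfies \eqref{eq:transfer}. If $\xi$ is negative binomial with shape $a$, let $\zeta$ be geometric with the same success probability. Given $\xi+\zeta=k$, the probability that $\xi=j$ is proportional to $\Gamma(a+j)/j!$ for $0\le j\le k$. This is the mixture of $\text{Bin}(k,p)$ over $p\sim\text{Beta}(a,1)$. Let $(\tilde A,\tilde B)$ be the same mixture of the pairs $(A_p,B_p)$. The claim follows.

Now take $u=\zeta-\E[\zeta]+u_0$, where $u_0$ is any independent centered variable with finite variance. By \eqref{eq:transfer}, an equivalent structure has regressor $\tilde\xi-\E[\zeta]$, error $u_0$ and coefficients $(\tilde A+\tilde B\E[\zeta],\tilde B)$. By \eqref{eq:cov}, its average slope is $\beta_0\sigma_\xi^2/\{\sigma_\xi^2+\var(\zeta)\}\ne\beta_0$. This proves (b).

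For (c), center the data again. By (a), $\xi$ is in one of the five Meixner families with infinite support. So $\phi_0$ has no real zeros, and each of its positive powers is a Meixner characteristic function. By \eqref{eq:cov}, $\lambda=\beta_0/\tilde\beta_0$ is well defined and exceeds one. Equation \eqref{eq:kot} gives $\tilde\phi_0=\phi_0^\lambda$ near zero, and hence everywhere by (F1). Finally, $\psi\phi_0=\tilde\psi\tilde\phi_0$ yields $\psi=\tilde\psi\phi_0^{\lambda-1}$. \hfill$\blacksquare$

\subsection{Estimation and Inference}

Let $\Delta=\hat T-T$. We have
\begin{equation}\label{eq:basic}
\E\|\Delta\|_2^2\le\E|v|^2/n,\qquad\sup_s|\hat T(s)|\le n^{-1}\sum_i|v_i| .
\end{equation}

\subsubsection{Proof for Theorem 3}

For $h\in\R^4$, $h'Jh=\|Q(T;\theta_0+h)\|_2^2$. By Lemma~\ref{lem:rank}, this is zero only if the four coefficients in \eqref{eq:key} vanish. Since $\beta_0\ne0$ and $\tau>0$, these equations determine $b$, $r$, $c$ and $d$ in turn. Centering is a bijection on the parameter vectors, so $h=0$ and $J$ is non-singular.

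By \eqref{eq:basic}, $\sup_s|\hat Z(s)|=O_p(1)$ and $\|\hat Z-Z\|_2=O_p(n^{-1/2})$. Hence $\hat J=\re\int\overline{\hat Z}\hat Z'dw=J+O_p(n^{-1/2})$. With $H=H(\theta_0)$ we have $T'HT\equiv0$, and therefore
\[
\hat\theta-\theta_0=\hat J^{-1}\re\int\overline{\hat Z}\,(2T'H\Delta+\Delta'H\Delta)\,dw=\frac1n\sum_{i=1}^n\eta_i+O_p(n^{-1}).
\]
The $\eta_i$ are i.i.d., have mean zero, and are bounded by a constant times $|v_i|$. The central limit theorem applies. Their sample analogues satisfy $|\hat\eta_i-\eta_i|\le o_p(1)|v_i|$ with a factor common to all $i$, which gives consistency of the variance estimator. \hfill$\blacksquare$

\subsubsection{Proof for Theorem 4 - Part (a)}

The data are not centered here, and all convergence statements are uniform over $\mathcal P$. By Lemma~\ref{lem:Q} and \eqref{eq:cov}, the pair $(\theta_0,T)$ satisfies \eqref{eq:cs} whenever $\hat\sigma^2\le\sigma_\xi^2$. It suffices to control this event and the event $T\in\mathcal T_n$. The entries of $vv'$ have bounded moments of order $3/2$, so $\hat\Omega-\Omega=o_p(1)$.

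Let $L=\|T_{yy}-T_{yy}(0)T_1\|_2$. The function inside the norm is $\psi(s)\E[(y^2-\E[y^2])e^{\ii s\xi}]$. Since $\E|e^{\ii s\xi}-e^{\ii s\E[\xi]}|^2\le s^2\sigma_\xi^2$, the Cauchy--Schwarz inequality gives
\[
L^2\le\E[y^4]\,\sigma_\xi^2\int s^2dw=\tfrac12\E[y^4]\,\sigma_\xi^2 .
\]
By \eqref{eq:basic} and the atom of $w$ at zero, $\hat L-L=O_p(n^{-1/2})$. Also $\E[y^4]\ge1/K$. Hence $\Prob(\hat\sigma^2\le\sigma_\xi^2)\to1$.

Next, regard $X_i(s)=\Omega^{-1/2}\{v_ie^{\ii sx_i}-T(s)\}$ as centered elements of the real Hilbert space $L^2(w;\mathbb C^5)$. As $T(0)$ is the first column of $\Omega$, we have $T(0)'\Omega^{-1}T(0)=1$. Thus
\[
\E\|X_i\|_2^2=5-\|\Omega^{-1/2}T\|_2^2\le4.5,
\]
and $\E\|X_i\|_2^3$ is bounded. Let $Y$ be a centered Gaussian element with the same covariance operator. Then $\|Y\|_2^2$ is a series of independent $\chi_1^2$ variables with non-negative weights of sum at most $4.5$. So $\E\|Y\|_2^3$ is bounded, and (F3) applied to the partial sums gives $\Prob(\|Y\|_2^2>4.5k_\alpha)\le\alpha$.

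Choose a smooth $F:\R\to[0,1]$ that is zero below $4.5k_\alpha$ and one above $4.75k_\alpha$. The map $h\mapsto F(\|h\|_2^2)$ is constant outside a ball, and has a bounded third derivative. Following Lindeberg, replace the $X_i$ one at a time by independent copies of $Y$. The Taylor terms of order one and two have equal expectations, so each replacement costs $O(n^{-3/2})$. Therefore
\[
\Prob\big(n\|\Omega^{-1/2}\Delta\|_2^2>4.75k_\alpha\big)\le\E[F(\|Y\|_2^2)]+O(n^{-1/2})\le\alpha+O(n^{-1/2}).
\]
With probability tending to one, $\hat\Omega^{-1}\le(5/4.75)\Omega^{-1}$. So $\Prob(T\in\mathcal T_n)\ge1-\alpha-o(1)$. \hfill$\blacksquare$

\subsubsection{Proof for Theorem 4 - Part (b)}

We first bound $\hat\sigma^2$ from below. The conditional mean $\E[y^2\mid\xi]$ is quadratic with leading coefficient $\tau$. For some real $a_3,a_4$, we thus have
\[
|T_{yy}-T_{yy}(0)T_1|=|\psi(\tau\phi_2+a_3\phi_1+a_4\phi_0)|.
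\]
Multiplying by $|\psi\phi_0|\le1$ shows that $L\ge\gamma\tau$. Since $\max\{\tau,\underline\sigma^2\}\ge1/K$, $\hat\sigma^2$ is bounded away from zero with probability tending to one.

Put $\epsilon=n^{-1/2}$. Consider the event on which this lower bound holds, $\Omega/2\le\hat\Omega\le2\Omega$, and $\|\Delta\|_2\le M\epsilon$. Its probability is uniformly close to one for large $M$ and $n$. We argue on this event, and $\lesssim$ hides constants that depend only on $K$, $M$ and $\alpha$.

Let $b\in\mathcal C_n$, with $\theta$ and $S$ as in \eqref{eq:cs}. Then $\|S-T\|_2\lesssim\epsilon$, and so $|S(0)-T(0)|\lesssim\epsilon$. The inequality in \eqref{eq:cs} gives
\begin{equation}\label{eq:crude}
|b|\lesssim|\beta_0|+\epsilon .
\end{equation}
This proves \eqref{eq:rate} if $|\beta_0|\sqrt\tau\le\epsilon$. Assume from now on that $|\beta_0|\sqrt\tau>\epsilon$.

Center $x$ and $y$ at their population means. This acts on $T(s)$ through a bounded linear map and a phase factor. Apply the same map to $S$, and the corresponding change of $(c,d)$ to $\theta$. We still have $\theta\in\Theta$, $Q(S;\theta)\equiv0$ and $\|S-T\|_2\lesssim\epsilon$.

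Taking $a=(0,1,0,0)$ in \eqref{eq:gamma} shows that $\sigma_\xi^2\ge\gamma$. As $\E[y^2]=q_0+\tau\sigma_\xi^2$, we get $q_0\lesssim1$ and $\tau\lesssim1$. Hence $\epsilon\lesssim|\beta_0|$. By \eqref{eq:crude} and $T_y=\beta_0\psi\phi_1$,
\[
|b|+\|T_y\|_2+\|S_y\|_2\lesssim|\beta_0| .
\]
Let $D=|\beta_0|+r+|c|+|d|$. Applying the Cauchy--Schwarz inequality to each term of $Q$ gives
\[
\|Q(T;\theta)\|_1=\|Q(T;\theta)-Q(S;\theta)\|_1\lesssim\epsilon D .
\]
By \eqref{eq:key} and $\gamma\ge1/K$,
\begin{equation}\label{eq:three}
|b\beta_0-r\tau|+|\beta_0||b-\beta_0|+|rq_0+d|\lesssim\epsilon D .
\end{equation}
The first term gives $r\le\sqrt r\lesssim|\beta_0|/\sqrt\tau+\sqrt{\epsilon D/\tau}$. The third gives $|d|\lesssim r+\epsilon D$. Membership of $\Theta$ implies $c^2\le4|d|$. Adding these bounds,
\[
D\lesssim|\beta_0|/\sqrt\tau+\sqrt{\epsilon D/\tau}+\epsilon D .
\]
For large $n$ the last term can be absorbed on the left. Solving for $D$ yields
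\[
D\lesssim|\beta_0|/\sqrt\tau+\epsilon/\tau\lesssim|\beta_0|/\sqrt\tau ,
\]
where we used $\epsilon<|\beta_0|\sqrt\tau$. The second term of \eqref{eq:three} now gives $|b-\beta_0|\lesssim\epsilon/\sqrt\tau$, which is \eqref{eq:rate}. \hfill$\blacksquare$

\end{document}
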